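# Periodic Riemannian manifolds with exactly prescribed spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<\alpha_1<\beta_1<\dots<\alpha_m<\beta_m$. We prove that every $\mathbb Z^d$-covering of a closed manifold of dimension at least two carries a smooth periodic metric whose Laplace spectrum is exactly $[0,\infty)\setminus\bigcup_j(\alpha_j,\beta_j)$. There is no error in the gap edges, and there are no other gaps at any energy. The same holds for every torsion-free amenable deck group that maps onto $\mathbb Z$.

## 1. Introduction

Throughout, $\Delta\ge0$ is the Laplace–Beltrami operator. Given $m\ge 0$ and
$$0<\alpha_1<\beta_1<\dots<\alpha_m<\beta_m<\infty,\tag{1.1}$$
put $\Sigma=[0,\infty)\setminus\bigcup_{j=1}^m(\alpha_j,\beta_j)$.

### Previous results

Periodic manifolds with spectral gaps were constructed by Davies–Harrell [DH], Green [Gr] and Post [Po]. Schoen and Tran [ST] showed that every noncompact covering of a closed manifold has a lifted metric with at least a given number of gaps.

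To our knowledge, the best result on the position of the gaps is due to Khrabustovskyi [K1]. For $n\geq2$, $\delta>0$ and $L<\infty$, he constructs a $\mathbb Z^n$-periodic $n$-manifold whose first $m$ gaps have edges within $\delta$ of $\alpha_j,\beta_j$, and whose other gaps, if any, lie in $(L,\infty)$. The later versions for elliptic operators and periodic domains [K2, K3, KK] are also asymptotic. Exact results exist for graphs. For quantum graphs one can prescribe the left edges of the first $m$ gaps [K4]. Khrabustovskyi and Muranova [KM] recently prescribed the whole spectrum of a weighted discrete graph, where the operator is bounded.

Removing $L$ is a problem of Bethe–Sommerfeld type. The number of gaps is known to be finite for smooth periodic Schrödinger operators on $\mathbb R^n$, $n\ge 2$ [Pa], and for certain separable conformal factors on $\mathbb R^2$ [Vo]. A Riemannian analogue is asked for in [ST]. For divergence-form operators with measurable coefficients, finiteness can fail [AGQ]. Even a general finiteness theorem would not remove $L$, since its energy threshold would depend on the metric, which degenerates as $L\to\infty$.

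### The new result

**Theorem.** *Let $X$ be a closed connected smooth manifold of dimension $n\ge2$. Let $M\to X$ be a connected regular covering whose deck group $\Gamma$ is torsion-free and amenable and admits a homomorphism onto $\mathbb Z$; for example, $\Gamma=\mathbb Z^d$ with $d\ge1$. For any numbers (1.1) there is a $C^\infty$ metric on $X$ whose lift to $M$ satisfies*
$$\sigma(\Delta_M)=\Sigma .$$

This improves the main theorem of [K1] in three ways.

1. The gap edges are exact: $\delta=0$.
2. There are no other gaps: $L=\infty$.
3. The manifold and the group action are given in advance. The group may be nonabelian, for example any nontrivial finitely generated torsion-free nilpotent group.

Unlike in [K1], the final values of $2m$ parameters come from a fixed point theorem and are not explicit.

For these coverings the spectrum is always unbounded and contains $0$. So the Theorem determines all possible spectra with finitely many gaps and no isolated points. Amenability is necessary, because otherwise $0\notin\sigma(\Delta_M)$ [Br]. The condition $n\ge2$ is also necessary when $m\geq1$.

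**Corollary.** *For every $n\ge2$, the set $\Sigma$ is the spectrum of a smooth $\mathbb Z^n$-periodic metric on $\mathbb R^n$. It is also the spectrum of $-\varrho^{-1}(\partial_1^2+\partial_2^2)$ in $L^2(\mathbb R^2,\varrho\,dx)$ for some smooth $\varrho>0$ that is periodic with respect to some lattice.*

Indeed, take $X=\mathbb T^n$, and for the second statement apply uniformization.

### Method

The gaps are opened by bubbles on thin necks, as in [K1]. They are made exact by a topological stability argument in the spirit of Colin de Verdière [CdV].

The main new ingredient is a background metric that excludes all gaps above a fixed energy, *uniformly in the attached bubbles*. As in [DT], we show that a Floquet counting function is not constant in the quasimomentum. To force this, we insert many solid tori that are almost round spheres carrying an Aharonov–Bohm flux. Their eigenvalue clusters move with the flux. At frequency $\tau$ they produce jumps of order $\tau^{n-1}$, which can be made to exceed all bracketing errors. For one sphere the jumps cancel at certain energies. With three suitable radii, they never all cancel at once.

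**Conventions.** Eigenvalues are numbered from $1$, with multiplicity. Counting functions count eigenvalues $\le E$. The superscripts $D$ and $N$ refer to the form domains $H^1_0$ and $H^1$. The letter $C$ denotes constants depending only on $n$. We write $\sigma=\sigma(\Delta_M)$.

## 2. Preliminaries

### 2.1. A flux

Let $\chi:\pi_1(X)\to\Gamma\to\mathbb Z$ be surjective. There is an embedded loop with trivial normal bundle on which $\chi\neq0$. For $n\ge3$, take an embedded representative of the square of a class outside $\ker\chi$. For $n=2$, simple closed curves generate homology, so $\chi\ne0$ on one of them. If that curve is one-sided, replace it by the boundary of its Möbius neighbourhood.

Let $U\cong S^1\times D^{n-1}$ be a closed tubular neighbourhood of this loop, with angle $\varphi\in\mathbb R/2\pi\mathbb Z$. Fix a smooth triangulation of $X$. Choose $m$ disjoint closed coordinate balls outside $U$, each in the interior of an $n$-simplex.

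Choose a real closed $1$-form $\omega$ whose period homomorphism is a multiple of $\chi$, with period $2\pi$ on the core of $U$. After subtracting an exact form, we have $\omega=d\varphi$ on $U$ and $\omega=0$ on the balls.

Given a metric on $X$ and $\theta\in\mathbb R$, let $\lambda_k(\theta)$ and $N(E,\theta)$ be the eigenvalues and the counting function of
$$Q_\theta(u)=\int_X|du+i\theta u\omega|^2 .$$
The triangle inequality and min–max give
$$\big|\sqrt{\lambda_k(\theta)}-\sqrt{\lambda_k(\theta')}\big|\le|\theta-\theta'|\sup|\omega| .\tag{2.1}$$
The same holds on subdomains, with either boundary condition.

**Lemma 1.** *$\lambda_k(\theta)\in\sigma$ for all $k,\theta$. Consequently, if $N(E,\theta)\ne N(E,\theta')$ for some $\theta,\theta'$, then $E\in\sigma$.*

*Proof.* The lift of $\omega$ to $M$ is exact, say $d\Phi$. An eigenfunction $u$ of $Q_\theta$ gives a solution $v=e^{i\theta\Phi}u$ of $\Delta v=\lambda_k(\theta)v$ on $M$, with $|v|$ and $|dv|$ invariant under $\Gamma$.

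Take $0\le\phi\in C_c^\infty(M)$ whose translates sum to $1$, and put $\phi_S=\sum_{\gamma\in S}\gamma\phi$. Along a Følner sequence of sets $S$ we have $\|(\Delta-\lambda_k(\theta))(\phi_Sv)\|^2=o(|S|)$, whereas $\|\phi_Sv\|^2\ge|S|\,\|\phi v\|^2$. This proves the first claim. The second follows from the continuity of $\lambda_k$. ∎

### 2.2. The integrated density of states

Let $\mathcal N(E)<\infty$ be the von Neumann $\Gamma$-dimension of the range of $1_{(-\infty,E]}(\Delta_M)$; see [At]. We use three standard facts.

**(I1)** $\mathcal N$ is nondecreasing, and $E\notin\sigma$ if and only if $\mathcal N$ is constant near $E$.

**(I2)** Let $V\subset L^2(M)$ be a closed invariant subspace. If $V\subset H^1$ and $\|du\|^2\le E\|u\|^2$ on $V$, then $\mathcal N(E)\ge\dim_\Gamma V$. If $\|du\|^2>E\|u\|^2$ for all nonzero $u\in H^1\cap V^\perp$, then $\mathcal N(E)\le\dim_\Gamma V$.

**(I3)** If $E\notin\sigma$, then $\mathcal N(E)\in\mathbb Z$.

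Fact (I1) is faithfulness of the trace. Fact (I2) is monotonicity of $\dim_\Gamma$ under injective bounded equivariant maps.

For $\Gamma=\mathbb Z^d$, (I3) follows from Floquet theory and the connectedness of the dual torus. In general, the spectral projection at $E\notin\sigma$ belongs to $C_r^*(\Gamma)$ tensored with the compact operators [Su, BS]. For torsion-free amenable $\Gamma$, the trace is integer-valued on $K_0(C^*_r\Gamma)$, by the Higson–Kasparov theorem [HK] and Atiyah's $L^2$-index theorem; see [Sc, §1.3.3].

### 2.3. Two estimates

On a fixed compact Riemannian $n$-manifold $W$ with smooth boundary, the sharp Weyl law holds for both the Dirichlet and the Neumann Laplacian ([Se], [Ph], [SV, Theorem 1.2.1]):
$$N^{D/N}_W(t^2)=(2\pi)^{-n}|D^n|\operatorname{vol}(W)\,t^n+O\big((1+t)^{n-1}\big).\tag{2.2}$$
Here $|D^n|$ is the volume of the Euclidean unit ball.

Next, suppose that a weight $w$ on $I=[s_1,s_2]$ satisfies $w(t)\le Aw(s)$ whenever $s\le t$. Then
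$$\int_I|u-u(s_1)|^2w\le A|I|^2\int_I|u'|^2w.\tag{2.3}$$
Indeed, Cauchy–Schwarz gives $|u(t)-u(s_1)|^2w(t)\le A|I|\int_I|u'|^2w$ for each $t$.

## 3. The metrics

Fix a smooth convex function $H$ with $H=1$ on $(-\infty,\frac12]$ and $H(y)=y$ for $y\ge2$. A mollification of $\max(1,y)$ will do. Let $0<r<1/100$.

**Tubes.** Let $Y$ be the $(n-1)$-disc with polar coordinates $(s,\vartheta)\in[0,\frac\pi2+r]\times S^{n-2}$. Put $f(s)=rH(r^{-1}\cos s)$. Choose a smooth function $h$ that equals $\sin s$ on $[0,\frac\pi2]$, is nonincreasing afterwards, and equals $r$ near $\frac\pi2+r$. Let $T_r$ be $S^1\times Y$ with the metric
$$ds^2+f(s)^2d\varphi^2+h(s)^2g_{S^{n-2}} .$$
Where $\cos s\ge2r$, this is the round metric of the unit sphere $S^n\subset\mathbb C\times\mathbb R^{n-1}$. For $n=2$, the disc $Y$ is an interval, and "spherical harmonics on $S^0$" will mean the even and odd parts of a function.

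A *tube of radius $R\geq 1$* is $T_{r/R}$ with all lengths multiplied by $R$. Near its boundary it is a product with cross-section metric $r^2(d\varphi^2+g_{S^{n-2}})$. We use the radii
$$R_1=1,\qquad R_2=2,\qquad R_3=\pi .$$

**Caps.** A *cap of width at most $B$* is an $n$-ball with a smooth metric $ds^2+a(s)^2g_{S^{n-1}}$, $-r\le s\le\ell$. Its centre is at $s=\ell$, and we require that $a\le B$ and that $a(s)=-s$ near $s=-r$.

**Assembly.** Given positive integers $J_1,J_2,J_3$, choose $J_1+J_2+J_3$ disjoint closed round discs in the interior of $D^{n-1}$. They determine disjoint solid tori in $U$. Let $W$ be $X$ with the interiors of these tori and of the $m$ balls removed.

Fix a metric $g_W$ on $W$, independent of $r$. We take it to be a product with cross-section $d\varphi^2+g_{S^{n-2}}$ near the tori, and to be the Euclidean exterior of a unit ball near each ball.

Give $W$ the metric $r^2g_W$. Using radial reparametrizations, make $J_l$ of the tori into tubes of radius $R_l$, for $l=1,2,3$, and make the balls into caps. The collars match, so this defines a smooth metric on $X$.

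Every component of $W$ contains a circle on which $\omega$ has period $2\pi$. Thus $du+i\theta u\omega=0$ on $W$ forces $u=0$ when $\theta\notin\mathbb Z$. The lowest Neumann eigenvalue $\mu(\theta)$ of $Q_\theta$ on $(W,g_W)$ is therefore continuous and positive on $(0,\frac12]$.

## 4. The spectrum of a tube

Let $0<\theta\le\frac12$. Fourier expansion in $\varphi$ decomposes $Q_\theta$ on $T_r$ into the forms
$$q_\nu(u)=\int_Y\big(|du|^2+\nu^2f^{-2}|u|^2\big)\,fh^{n-2}\,ds\,d\vartheta,\qquad \nu=|k+\theta|,\quad k\in\mathbb Z .$$
List these values of $\nu$ as $\nu_0(\theta)=\theta$, $\nu_1(\theta)=1-\theta$, $\nu_2(\theta)=1+\theta$, and so on. Then
$$i/2\le\nu_i(\theta)\le(i+1)/2.\tag{4.1}$$
Let $Z^D(E,\nu)$ and $Z^N(E,\nu)$ be the counting functions of $q_\nu$ in $L^2(fh^{n-2}ds\,d\vartheta)$. They are nonincreasing in $\nu$.

The *model* is the same form on $\{s<\pi/2\}$ with $f=\cos s$ and $h=\sin s$, closed from compactly supported functions. Its counting function is denoted $Z^0(E,\nu)$. Put
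$$N^0(E,\theta)=\sum_{i\ge0}Z^0(E,\nu_i(\theta)).$$

**Lemma 2.** *For $\nu>0$, the model has eigenvalues $(\nu+j)(\nu+j+n-1)$, $j\ge0$, with multiplicities $d_j=\binom{j+n-2}{n-2}$.*

*Proof.* In the coordinate $y=(\sin s)\vartheta$ on the unit ball of $\mathbb R^{n-1}$, the measure is $dy$. Let $P(y)$ be a homogeneous polynomial of degree $j$. The model operator sends $(\cos s)^\nu P$ to
$$(\cos s)^\nu\Big((\nu+j)(\nu+j+n-1)P-\sum_i\partial_i^2P\Big).$$
To see this, apply the Euclidean Laplacian to the locally defined homogeneous function $z^\nu P(y)$ on $\mathbb C\times\mathbb R^{n-1}$.

These functions have finite form norm. They lie in the form domain, because the gradient of a cutoff at $\cos s\sim t$ is $O(1/\cos s)$, and so its contribution is dominated by the tail of the potential term. Hence they lie in the operator domain. Their span is dense in $L^2$.

The spaces $(\cos s)^\nu\{P:\deg P\le j\}$ are invariant. By the displayed formula and self-adjointness, the orthogonal complement of each in the next is an eigenspace with the stated eigenvalue and dimension. ∎

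Let $x(E)\in[0,\sqrt E]$ solve $x(x+n-1)=E$. Lemma 2 gives
$$Z^0(E,\nu)=\sum_{0\le j\le x(E)-\nu}d_j,\qquad N^0(E,\theta)=\sum_{p\ge0}e_p\big(1_{p+\theta\le x(E)}+1_{p+1-\theta\le x(E)}\big),\tag{4.2}$$
where $e_p=\binom{p+n-1}{n-1}$.

**Lemma 3.** *(a) Let $\delta,\tau_0,\xi>0$. For all sufficiently small $r$, all $\tau\ge\tau_0$ and all $\nu\ge\delta\tau$,*
$$Z^0(\tau^2-\xi,\nu)\le Z^{D}(\tau^2,\nu)\le Z^{N}(\tau^2,\nu)\le Z^0(\tau^2+\xi,\nu).$$

*(b) Put $\Lambda=C(1+\tau)^{n-2}$ with $C$ large enough. At energy $\tau^2$, for all $\tau,\nu,\nu'>0$,*
$$Z^N(\nu)\le Z^D(\nu)+\Lambda,\qquad Z^N(\nu)\le Z^0(\nu)+(1+r\tau)\Lambda,$$
$$|Z^0(\nu)-Z^0(\nu')|\le(1+|\nu-\nu'|)\Lambda .$$

It is essential that the energy error $\xi$ in (a) does not grow with $\tau$.

*Proof.* (a) We use IMS localization with a logarithmic cutoff. Let $\psi(s)$ be $0$ where $\cos s\ge\sqrt r$, be $\pi/2$ where $\cos s\le3r$, and be affine in $\log\cos s$ in between. Then $|d\psi|^2\le k_rf^{-2}$, where $k_r\to0$ as $r\to0$. Also $f\le\sqrt r$ wherever $\sin\psi\neq0$. Both statements hold for the tube and for the model. Take $r$ so small that
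$$k_r\le\delta^2\xi,\qquad \delta^2\tau^2/r>\tau^2+\xi\quad\text{for all }\tau\ge\tau_0 .$$

Let $u$ belong to any of the three form domains, with $q_\nu(u)\le E\|u\|^2$ and $E\le\tau^2$. Then
$$q_\nu(u\cos\psi)+q_\nu(u\sin\psi)=q_\nu(u)+\int|d\psi|^2|u|^2\le\Big(1+\frac{k_r}{\nu^2}\Big)q_\nu(u)\le(E+\xi)\|u\|^2 .$$
Moreover, $q_\nu(u\sin\psi)\ge(\nu^2/r)\|u\sin\psi\|^2$ and $\nu^2/r>E+\xi$. It follows that
$$q_\nu(u\cos\psi)\le(E+\xi)\|u\cos\psi\|^2,$$
and that $u\cos\psi\ne0$ if $u\neq0$.

The function $u\cos\psi$ is supported where the tube and the model coincide, and it belongs to all three form domains. By min–max, each of the three counting functions at $E$ is at most each of the others at $E+\xi$. This proves (a).

(b) Expand in spherical harmonics on $S^{n-2}$. Since $h\le1$, only harmonics with eigenvalue at most $\tau^2$ contribute. There are at most $C(1+\tau)^{n-2}$ of them. For each one, the Dirichlet condition is a single linear constraint on the radial function. This gives the first inequality.

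Let $\cos s_r=2r$. The interval $[s_r,\frac\pi2+r]$ has length at most $4r$. On it, $w=fh^{n-2}$ satisfies $w(t)\le2^nw(s)$ for $s\le t$. Divide it into at most $C(1+r\tau)$ intervals $I$ with $2^n|I|^2\tau^2<1$, and require the radial function to vanish at their left endpoints. The constrained problem splits in two. By (2.3), the part on $\{s\ge s_r\}$ has no eigenvalue $\le\tau^2$. The other part is the Dirichlet problem on $\{s<s_r\}$, which is a restriction of the model. Counting the constraints gives the second inequality.

The third follows from (4.2), since $d_j\le C(1+\tau)^{n-2}$ for $j\le\tau$. ∎

Let $N^{D}_T$ and $N^N_T$ be the counting functions of $Q_\theta$ on $T_r$.

**Lemma 4.** *Let $\tau_0,\kappa,\zeta>0$. The following holds for all sufficiently small $r$. Suppose that $\tau\ge\tau_0$, that $\theta,\theta'\in[\kappa/\tau,\frac12]$, and that $\tau^2$ is at distance at least $\kappa$ from all model eigenvalues for both fluxes $\theta,\theta'$. Then*
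$$N_T^N(\tau^2,\theta)-N_T^D(\tau^2,\theta')\le N^0(\tau^2,\theta)-N^0(\tau^2,\theta')+\zeta(1+\tau)^{n-1}.$$

*Proof.* Write $\nu_i=\nu_i(\theta)$ and $\nu_i'=\nu_i(\theta')$, and omit the energy $\tau^2$. Fix $\delta>0$ and apply Lemma 3(a) with $\xi=\kappa/2$. For small $r$, we get $Z^D=Z^N=Z^0$ at every $\nu_i$ or $\nu_i'$ that is at least $\delta\tau$. If $\delta\tau\le\kappa/\tau$, this covers all modes and we are done.

Otherwise $\tau^{-1}<\sqrt{\delta/\kappa}$. Put $I=\lceil2\delta\tau\rceil$. By (4.1), the modes with $i\ge I$ agree with the model, and $\nu_i'\le\nu_{i+1}$ for all $i$. Monotonicity and Lemma 3(b) give
$$\begin{aligned}\sum_{i<I}\big(Z^N(\nu_i)-Z^D(\nu_i')\big)&\le I\Lambda+\sum_{i<I}\big(Z^N(\nu_i)-Z^N(\nu_{i+1})\big)\\&=I\Lambda+Z^N(\nu_0)-Z^0(\nu_I)\\&\le C(I+r\tau)\Lambda .\end{aligned}$$
Also $\sum_{i<I}|Z^0(\nu_i)-Z^0(\nu_i')|\le2I\Lambda$. The total error is therefore at most
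$$C(1+\delta\tau+r\tau)(1+\tau)^{n-2}\le C\big(\sqrt{\delta/\kappa}+\delta+r\big)(1+\tau)^{n-1}.$$
Choose first $\delta$ and then $r$ small. ∎

## 5. No gaps above a fixed energy

For $\tau>0$ and $l=1,2,3$, put $x_l=x(R_l^2\tau^2)$ and $t_l=\operatorname{dist}(x_l,\mathbb Z)$.

By (4.2), the function $\theta\mapsto N^0(R_l^2\tau^2,\theta)$ on $(0,\frac12)$ is constant if $t_l\in\{0,\frac12\}$. Otherwise it has exactly one jump, located at $t_l$, of absolute size $e_{\lfloor x_l\rfloor}$. Since $\tau-(n-1)\le x_l\le\pi\tau$ and $x_l\geq0$, there is an integer $K=K(n)\geq 1$ with
$$K^{-1}(1+\tau)^{n-1}\le e_{\lfloor x_l\rfloor}\le K(1+\tau)^{n-1}.$$
For a positive integer $J$, set
$$J_l=(4K^2)^{l-1}J,\qquad G(\tau,\theta)=\sum_{l=1}^3J_l\,N^0(R_l^2\tau^2,\theta).$$

**Lemma 5.** *For each $\tau_0>0$ there is $\kappa>0$ with the following property. For every $\tau\ge\tau_0$ there are $\theta,\theta'\in(0,\frac12)$, both at distance at least $\kappa/\tau$ from $\{0,t_1,t_2,t_3\}$, such that*
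$$G(\tau,\theta)-G(\tau,\theta')\le-\frac J{2K}(1+\tau)^{n-1}.$$
*For each $l$, the number $R_l^2\tau^2$ is at distance at least $\kappa$ from all model eigenvalues for these two fluxes.*

*Proof.* Put $y_l=2x_l+n-1=\sqrt{4R_l^2\tau^2+(n-1)^2}$. Then $\operatorname{dist}(y_l,\mathbb Z)=2\operatorname{dist}(t_l,\{0,\frac12\})$. Consider the continuous function
$$\tau\longmapsto\tau\max_l\operatorname{dist}(y_l,\mathbb Z).$$
It never vanishes for $\tau>0$. Indeed, if $y_1$ and $y_3$ were integers, then
$$\pi^2=\frac{y_3^2-(n-1)^2}{y_1^2-(n-1)^2}$$
would be rational. Its lower limit at infinity is positive, because
$$2y_1-y_2=\frac{3(n-1)^2}{2y_1+y_2}\sim\frac{3(n-1)^2}{8\tau}$$
and $\operatorname{dist}(2y_1-y_2,\mathbb Z)\le3\max_l\operatorname{dist}(y_l,\mathbb Z)$.

Hence there is $\kappa>0$ such that, for each $\tau\ge\tau_0$, some $t_l$ lies in $[10\kappa/\tau,\frac12-10\kappa/\tau]$. The $\kappa/\tau$-neighbourhood of $\{0,t_1,t_2,t_3\}$ has measure at most $8\kappa/\tau$. So we can choose $\theta,\theta'\in(0,\frac12)$ outside it and on opposite sides of this $t_l$.

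Now let $l$ be the largest index for which $t_l$ lies between $\theta$ and $\theta'$. Then
$$\frac{|G(\tau,\theta)-G(\tau,\theta')|}{(1+\tau)^{n-1}}\ge\frac{J_l}K-K\sum_{l'<l}J_{l'}\ge\frac{J_l}{2K}\ge\frac J{2K}.$$
Interchange $\theta$ and $\theta'$ if necessary.

Finally, a model eigenvalue for the flux $\theta$ has the form $z(z+n-1)$ with $z>0$ and $\operatorname{dist}(z,\mathbb Z)=\theta$. For every $l$, its distance from $R_l^2\tau^2$ is
$$|x_l-z|\,(x_l+z+n-1)\ge|t_l-\theta|\,\tau\ge\kappa .$$
The same holds for $\theta'$. ∎

**Proposition 6.** *Let $B\ge1$ and $\tau_0>0$. There is $J\le C(m+1)B^{n-1}$ such that, for all sufficiently small $r$ and all choices of caps of width at most $B$,*
$$[\tau_0^2,\infty)\subset\sigma .$$
*The required smallness of $r$ does not depend on the caps.*

*Proof.* Let $\tau\ge\tau_0$, and take $\theta,\theta'$ from Lemma 5. Dirichlet–Neumann bracketing gives
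$$N(\tau^2,\theta)-N(\tau^2,\theta')\le\sum_P\big(N_P^N(\tau^2,\theta)-N_P^D(\tau^2,\theta')\big),\tag{5.1}$$
where $P$ runs over the caps, the tubes and $W$.

*Caps.* Here $\omega=0$. Only harmonics on $S^{n-1}$ with eigenvalue at most $B^2\tau^2$ contribute, and for each of them the Dirichlet condition is one constraint. So the caps contribute at most $C_0mB^{n-1}(1+\tau)^{n-1}$ to (5.1), with $C_0=C_0(n)$. We fix
$$J=\lceil2K(C_0mB^{n-1}+3)\rceil,$$
and with it $W$ and $g_W$.

*Tubes.* Apply Lemma 4 with $R_l\tau$ and $r/R_l$ in place of $\tau$ and $r$, and with $\zeta=\pi^{1-n}/(J_1+J_2+J_3)$. For small $r$, the tubes contribute at most
$$G(\tau,\theta)-G(\tau,\theta')+(1+\tau)^{n-1}.$$

*The piece $W$.* Its counting functions at $\tau^2$ are those of $(W,g_W)$ at $(r\tau)^2$. By (2.1) and (2.2), it contributes at most $C_W(1+r\tau)^{n-1}$, with $C_W$ independent of $r,\tau,\theta,\theta'$. Choose $\tau_1$ so large that this is at most $(1+\tau)^{n-1}$ for all $\tau\ge\tau_1$ and all small $r$.

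If $\tau\le\tau_1$, then $\theta\in[\kappa/\tau_1,\frac12]$. For small $r$ we have $r^{-2}\mu(\theta)>\tau_1^2$ on this interval, so $N^N_W(\tau^2,\theta)=0$. In both cases $W$ contributes at most $(1+\tau)^{n-1}$.

Altogether, the right side of (5.1) is at most
$$\Big(-\frac J{2K}+C_0mB^{n-1}+2\Big)(1+\tau)^{n-1}<0 .$$
Lemma 1 gives $\tau^2\in\sigma$. ∎

## 6. The low spectrum

### 6.1. Bubbles

We now specify the caps. Let $0<b\le B$ and $0<2\eta<\min(r,b)$. Put $a_0(s)=-s$ on $[-r,0]$ and $a_0(s)=b\sin(s/b)$ on $[0,\pi b]$. Define
$$a=\eta H(a_0/\eta)\ \text{ on }[-r,\pi b/2],\qquad a=a_0\ \text{ on }[\pi b/2,\pi b].$$
This is a smooth cap of width at most $B$, and $a_0\le a\le a_0+2\eta$. Call $\{s\le0\}$ its *neck*, $\{s\ge0\}$ its *bubble*, and $\{s=\pi b/2\}$ its *equator*.

On the neck, $a$ is nonincreasing. So (2.3) gives
$$\int_{\rm neck}|u|^2\le2r\int_{\{s=-r\}}|u|^2+2r^2\int_{\rm neck}|du|^2 .\tag{6.1}$$
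If $z$ is the mean of $u$ over the equator, then
$$\int_{\rm bubble}|u-z|^2\le4B^2\int_{\rm bubble}|du|^2.\tag{6.2}$$
For the radial part of $u$, this is (2.3) on each side of the equator. For the nonradial part, it follows from $a\le B$ and the Poincaré inequality on $S^{n-1}$.

**Lemma 7.** *Take $\tau_0=1/(10B)$ and $J$ as in Proposition 6. For all sufficiently small $r$, whatever the parameters $b,\eta$ of the individual caps,*
$$[\lambda_{m+1}(0),\infty)\subset\sigma.$$

*Proof.* By Proposition 6, Lemma 1 and the continuity of $\lambda_{m+1}$, it suffices to show that $N(\tau_0^2,\frac12)\le m$. We use Neumann bracketing.

For $\theta=\frac12$ all tube modes have $\nu\ge\frac12$, so the model eigenvalues are at least $\frac34$. Lemma 3(a), with $\delta=1$, $\tau=\frac12$ and $\xi=\frac14$, shows that $T_r$ has no Neumann eigenvalue $\le\frac14$ for small $r$. Since $R_l^2\tau_0^2<\frac14$, the tubes contribute nothing.

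The inequality $\mu(\frac12)>0$, the trace theorem and scaling give, on $(W,r^2g_W)$,
$$\int_W|u|^2+r\int_{\partial W}|u|^2\le C_W'r^2\int_W|du+\tfrac i2u\omega|^2 .$$
By (6.1), the union of $W$ and the necks therefore contributes nothing for small $r$.

By (6.2), each bubble contributes at most one eigenvalue. ∎

For $m=0$ this proves the Theorem, since $\lambda_1(0)=0$. From now on $m\ge1$.

### 6.2. Choice of parameters

Denote the prescribed edges by $(\alpha^*,\beta^*)\in\mathbb R^{2m}$. Let $(\alpha,\beta)$ vary in a closed ball $\mathcal K$ centred at this point, on which (1.1) holds. Following [K1], put
$$\rho_j=\frac{\beta_j-\alpha_j}{\alpha_j}\prod_{i\ne j}\frac{\beta_i-\alpha_j}{\alpha_i-\alpha_j}>0 .$$
Partial fractions give
$$1+\sum_j\frac{\alpha_j\rho_j}{\alpha_j-\lambda}=\prod_j\frac{\beta_j-\lambda}{\alpha_j-\lambda}.\tag{6.3}$$

Let $X^\circ$ be $X$ with the interiors of the caps removed, and put $v_0=\operatorname{vol}(X^\circ)+m|D^n|r^n$. Each tube has volume at most $C$. So for small $r$,
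$$v_0\le C_1(m+1)B^{n-1},\qquad C_1=C_1(n).$$
Choose $B\ge1$ with $|S^n|B\ge C_1(m+1)\max_{\mathcal K}\max_j\rho_j$. Then fix $J$, $W$ and $r$ so that Lemma 7 and this volume bound hold. **The metric on $X^\circ$ is now fixed.**

For $1\le j\le m$, put
$$v_j=\rho_jv_0,\qquad c_j=\alpha_jv_j,\qquad b_j=(v_j/|S^n|)^{1/n}.$$
Our choice of $B$ ensures that $b_j\le B$.

The *conductance* of a cap is
$$\mathcal C(\eta,b)=|S^{n-1}|\Big(\int_{-r}^{\pi b/2}a^{1-n}\,ds\Big)^{-1}.$$
It is continuous. It is strictly increasing in $\eta$, since $H(y)-yH'(y)$ is nonnegative for $y\geq 0$ and equals $1$ near $0$. It tends to $0$ as $\eta\to0$, since $a_0^{1-n}$ is not integrable at $0$.

Hence, for small $\varepsilon>0$, there is a unique $\eta_j$ with
$$\mathcal C(\eta_j,b_j)=\varepsilon c_j .$$
It depends continuously on $(\alpha,\beta)\in\mathcal K$, and tends to $0$ uniformly as $\varepsilon\to0$.

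Give the $j$-th cap the parameters $b_j,\eta_j$, and call the resulting metric $g_{\varepsilon,\alpha,\beta}$. Choose the radial identifications of the caps with the fixed balls to be affine near both ends and to depend smoothly on $b_j$. For fixed $\varepsilon$, the metric then depends continuously on $(\alpha,\beta)$ in the $C^0$ topology.

### 6.3. Small eigenvalues

On $\mathbb C^{m+1}$, consider the form and the norm
$$\mathfrak q(z)=\sum_{j=1}^mc_j|z_j-z_0|^2,\qquad\|z\|_v^2=\sum_{j=0}^mv_j|z_j|^2 .$$
The restriction of $\mathfrak q$ to $\{z_0=0\}$ has eigenvalues $\alpha_1,\dots,\alpha_m$. The full form has eigenvalues $0,\beta_1,\dots,\beta_m$. Indeed, by (6.3), the vector with $z_0=1$ and $z_j=\alpha_j/(\alpha_j-\lambda)$ is an eigenvector for each of these values of $\lambda$.

Let $\lambda_k^D$ be the Dirichlet eigenvalues of the union of the caps.

Let $F$ be obtained by gluing the $n$-simplices of $X$ only along the faces in a spanning tree of the dual graph. It lifts to a fundamental domain in $M$. The space $H^1(F)$ consists of the simplexwise $H^1$ functions whose traces agree across these faces. Let $\lambda_k^F$ be the eigenvalues of $\int|du|^2$ on $H^1(F)$.

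Inclusion of form domains gives
$$\lambda_k(\tfrac12)\le\lambda_k^D,\qquad\lambda_k^F\le\lambda_k(0).\tag{6.4}$$
Applying (I2) to the closed spans of the translates of the lifted eigenfunctions gives
$$\#\{k:\lambda_k^D\le E\}\le\mathcal N(E)\le\#\{k:\lambda_k^F\le E\}.\tag{6.5}$$

**Lemma 8.** *As $\varepsilon\to0$, uniformly on $\mathcal K$ and for $1\le k\le m$:*

- *$\lambda_k(\frac12)/\varepsilon$ and $\lambda_k^D/\varepsilon$ tend to $\alpha_k$;*
- *$\lambda^F_{k+1}/\varepsilon$ and $\lambda_{k+1}(0)/\varepsilon$ tend to $\beta_k$;*
- *$\lambda_{m+2}^F/\varepsilon\to\infty$.*

*Proof.* All estimates below are uniform on $\mathcal K$. For $z\in\mathbb C^{m+1}$, let $Sz$ be the function equal to $z_0$ on $X^\circ$ and on the necks, and to $z_j$ on the $j$-th bubble. Since $|a-a_0|\le2\eta_j$,
$$\|Sz\|^2=(1+o(1))\|z\|_v^2.$$

*Upper bounds.* On the $j$-th cap, put
$$\phi_j(s)=\frac{\varepsilon c_j}{|S^{n-1}|}\int_{-r}^{\min(s,\pi b_j/2)}a^{1-n}.$$
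Then $0\le\phi_j\le1$, and $\phi_j=1$ beyond the equator. Away from $s=0$, the function $\phi_j$ tends uniformly to $0$ on the neck and to $1$ on the bubble.

Let $u_z=z_0$ on $X^\circ$, and $u_z=z_0+(z_j-z_0)\phi_j$ on the $j$-th cap. Then
$$Q_0(u_z)=\varepsilon\,\mathfrak q(z),\qquad\|u_z\|^2=(1+o(1))\|z\|_v^2 .$$
If $z_0=0$, then $u_z$ satisfies the Dirichlet condition on the caps. Min–max gives $\lambda_k^D\le\varepsilon(\alpha_k+o(1))$ and $\lambda_{k+1}(0)\le\varepsilon(\beta_k+o(1))$.

*Lower bounds.* Let $Q$ be either the form on $H^1(F)$ or the form $Q_{1/2}$ on $H^1(X)$. Fix $A>\max_{\mathcal K}\beta_m$. Let $V$ be the span of the eigenfunctions of $Q$ with eigenvalue at most $A\varepsilon$.

Define a linear map $V\ni u\mapsto z\in\mathbb C^{m+1}$ as follows. For $j\ge1$, let $z_j$ be the mean of $u$ on the $j$-th equator. In the case of $F$, let $z_0$ be the mean of $u$ outside the caps. In the case of $Q_{1/2}$, let $z_0=0$.

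Suppose $\|u\|=1$. Outside the caps, $u-z_0$ has $H^1$ norm $O(\sqrt\varepsilon)$. In the first case, this is the Poincaré inequality on the fixed connected space $F\setminus\text{caps}$. In the second, it follows from the positivity of the lowest Neumann eigenvalue of $Q_{1/2}$ on $X^\circ$, which holds because the holonomy is nontrivial.

The trace theorem, (6.1) and (6.2) now give $\|u-Sz\|=O(\sqrt\varepsilon)$. Hence
$$\|z\|_v^2=1+o(1).$$
Also, the mean $\bar u_j$ of $u$ on the boundary of the $j$-th cap is $z_0+O(\sqrt\varepsilon)$. Applying Cauchy–Schwarz to the spherical means of $u$ between the boundary and the equator, we get
$$Q(u)\ge\sum_j\mathcal C(\eta_j,b_j)\,|z_j-\bar u_j|^2=\varepsilon\big(\mathfrak q(z)+o(1)\big).$$

So $u\mapsto z$ is injective for small $\varepsilon$, and min–max yields
$$\lambda_{k+1}^F\ge\varepsilon(\beta_k-o(1)),\qquad\lambda_k(\tfrac12)\ge\varepsilon(\alpha_k-o(1)).$$
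(For eigenvalues above $A\varepsilon$ these bounds are trivial.) Injectivity also gives $\lambda_{m+2}^F>A\varepsilon$, where $A$ is arbitrarily large. Together with (6.4), this proves the lemma. ∎

## 7. Proof of the Theorem

For the metric $g_{\varepsilon,\alpha,\beta}$ and $1\le k\le m$, define
$$E_k^-=\inf\{E:\mathcal N(E)\ge k\},\qquad E_k^+=\inf\{E:\mathcal N(E)>k\}.$$
Take $\varepsilon$ small, uniformly on $\mathcal K$.

**Step 1: location of the gaps.** By (6.5) and Lemma 8,
$$E_k^-\le\lambda_k^D<\lambda_{k+1}^F\le E_k^+ .$$
On $(E_k^-,E_k^+)$ we have $\mathcal N=k$, so this interval does not meet $\sigma$. The points $\lambda_k(\frac12)$ and $\lambda_{k+1}(0)$ belong to $\sigma$. With (6.4), this forces
$$\lambda_k(\tfrac12)\le E_k^-\le\lambda_k^D,\qquad\lambda_{k+1}^F\le E_k^+\le\lambda_{k+1}(0).$$
By Lemma 8, uniformly on $\mathcal K$,
$$E_k^-/\varepsilon\to\alpha_k,\qquad E_k^+/\varepsilon\to\beta_k.\tag{7.1}$$

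**Step 2: there are no other gaps.** Let $E\ge0$ with $E\notin\sigma$. By (I1) and (I3), $\mathcal N$ equals an integer $k$ near $E$. Since $0\in\sigma$, we have $k\ge1$. If $k\le m$, then $E\in(E_k^-,E_k^+)$.

Suppose $k\ge m+1$. Lemmas 7 and 8 give
$$E<\lambda_{m+1}(0)<\lambda_{m+2}^F .$$
By (6.5) and monotonicity, $\mathcal N=m+1$ on $[E,\lambda_{m+2}^F)$. This contradicts $\lambda_{m+1}(0)\in\sigma$. Therefore
$$\sigma=[0,\infty)\setminus\bigcup_{k=1}^m(E_k^-,E_k^+).\tag{7.2}$$

**Step 3: exact edges.** If two metrics satisfy $t^{-1}g\le g'\le tg$, their Rayleigh quotients differ by a factor of at most $t^{n+1}$. The identity map between their $L^2$ spaces is a bounded equivariant isomorphism, so it preserves $\Gamma$-dimensions. By (I2), the numbers $E_k^\pm$ for the two metrics also differ by a factor of at most $t^{n+1}$. Hence
$$\Psi_\varepsilon:\mathcal K\to\mathbb R^{2m},\qquad\Psi_\varepsilon(\alpha,\beta)=\varepsilon^{-1}(E^-_1,\dots,E^-_m,E^+_1,\dots,E^+_m)$$
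is continuous.

By (7.1), we can fix $\varepsilon$ so that (7.2) holds on $\mathcal K$ and $|\Psi_\varepsilon(p)-p|$ is at most the radius of $\mathcal K$ for all $p\in\mathcal K$. Then
$$p\longmapsto(\alpha^*,\beta^*)+p-\Psi_\varepsilon(p)$$
maps $\mathcal K$ continuously into itself. By Brouwer's theorem it has a fixed point $p$, and $\Psi_\varepsilon(p)=(\alpha^*,\beta^*)$.

Multiplying a metric by $\varepsilon$ divides its spectrum by $\varepsilon$. By (7.2), the lift of the smooth metric $\varepsilon\,g_{\varepsilon,p}$ has spectrum exactly
$$[0,\infty)\setminus\bigcup_{k=1}^m(\alpha_k^*,\beta_k^*).\qquad∎$$

## References

[AGQ] H. Ammari, Y. Gao, J. Qiu, *The Maxwell Bethe–Sommerfeld problem I. Thin-layer induction and results for planar TE modes*, arXiv:2611.20188.

[At] M. F. Atiyah, *Elliptic operators, discrete groups and von Neumann algebras*, Astérisque 32–33 (1976), 43–72.

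[Br] R. Brooks, *The bottom of the spectrum of a Riemannian covering*, J. Reine Angew. Math. 357 (1985), 101–114.

[BS] J. Brüning, T. Sunada, *On the spectrum of periodic elliptic operators*, Nagoya Math. J. 126 (1992), 159–171.

[CdV] Y. Colin de Verdière, *Construction de laplaciens dont une partie finie du spectre est donnée*, Ann. Sci. École Norm. Sup. 20 (1987), 599–615.

[DH] E. B. Davies, E. M. Harrell II, *Conformally flat Riemannian metrics, Schrödinger operators, and semiclassical approximation*, J. Differential Equations 66 (1987), 165–188.

[DT] B. Dahlberg, E. Trubowitz, *A remark on two dimensional periodic potentials*, Comment. Math. Helv. 57 (1982), 130–134.

[Gr] E. L. Green, *Spectral theory of Laplace–Beltrami operators with periodic metrics*, J. Differential Equations 133 (1997), 15–29.

[HK] N. Higson, G. Kasparov, *E-theory and KK-theory for groups which act properly and isometrically on Hilbert space*, Invent. Math. 144 (2001), 23–74.

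[K1] A. Khrabustovskyi, *Periodic Riemannian manifold with preassigned gaps in spectrum of Laplace–Beltrami operator*, J. Differential Equations 252 (2012), 2339–2369; arXiv:1105.2431.

[K2] A. Khrabustovskyi, *Periodic elliptic operators with asymptotically preassigned spectrum*, arXiv:1201.3729.

[K3] A. Khrabustovskyi, *Opening up and control of spectral gaps of the Laplacian in periodic domains*, arXiv:1308.4091.

[K4] A. Khrabustovskyi, *Periodic quantum graphs with predefined spectral gaps*, arXiv:2005.11360.

[KK] A. Khrabustovskyi, E. Khruslov, *Creating and controlling band gaps in periodic media with small resonators*, arXiv:2212.08100.

[KM] A. Khrabustovskyi, A. Muranova, *Periodic discrete graphs with prescribed spectrum*, arXiv:2606.06398.

[Pa] L. Parnovski, *Bethe–Sommerfeld conjecture*, Ann. Henri Poincaré 9 (2008), 457–508.

[Ph] Pham The Lai, *Meilleures estimations asymptotiques des restes de la fonction spectrale et des valeurs propres relatifs au laplacien*, Math. Scand. 48 (1981), 5–38.

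[Po] O. Post, *Periodic manifolds with spectral gaps*, J. Differential Equations 187 (2003), 23–45.

[Sc] T. Schick, *Operator algebras and topology*, arXiv:math/0209164.

[Se] R. Seeley, *An estimate near the boundary for the spectral function of the Laplace operator*, Amer. J. Math. 102 (1980), 869–902.

[ST] R. Schoen, H. Tran, *Complete manifolds with bounded curvature and spectral gaps*, arXiv:1510.05046.

[Su] T. Sunada, *Group C\*-algebras and the spectrum of a periodic Schrödinger operator on a manifold*, Canad. J. Math. 44 (1992), 180–193.

[SV] Yu. Safarov, D. Vassiliev, *The Asymptotic Distribution of Eigenvalues of Partial Differential Operators*, Amer. Math. Soc., 1997.

[Vo] M. Vorobets, *On the Bethe–Sommerfeld conjecture for certain periodic Maxwell operators*, J. Math. Anal. Appl. 377 (2011), 370–383.
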